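# A one-page proof for decremental bipartite matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jambulapati, Jin, Sidford and Tian proved that a $(1-\varepsilon)$-approximate maximum fractional matching of a bipartite graph can be maintained deterministically under edge deletions in total time $O(m\varepsilon^{-3}\log^5 n)$. We give an elementary, self-contained proof with $\log^2 n$ in place of $\log^5 n$. Whenever the matching is too small, the algorithm multiplies the weight of each edge by $1+\delta$, $1$ or $1-\delta$, according to whether the edge has zero, one or two full endpoints. The analysis is one potential inequality, and it covers finite precision as well.

## 1. The theorem and its earlier proofs

Let $G$ be a simple bipartite graph that initially has $n$ vertices and $m\ge1$ edges. We discard vertices that are initially isolated, so $n\le 2m$. An adversary deletes edges one at a time and may see the entire state of the algorithm. Write $\mu$ for the size of a maximum matching in the current graph.

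For nonnegative weights $x$ on the current edges, put
$$x(v)=\sum_{e\ni v}x_e,\qquad |x|=\sum_e x_e .$$
We call $x$ a *fractional matching* if $x(v)\le1$ for every vertex $v$.

**Theorem 1.** For every $\varepsilon\in(0,1)$, there is a deterministic algorithm that explicitly maintains a fractional matching of size at least $(1-\varepsilon)\mu$, initially and after every deletion. In total it performs
$$O\big(m\,\varepsilon^{-3}\log n\,\log(n/\varepsilon)\big)$$
operations on integers of $O(\log(n/\varepsilon))$ bits. In particular, for $\varepsilon\ge m^{-O(1)}$ its total time on a word RAM is $O(m\varepsilon^{-3}\log^2 n)$.

This contains the main theorem of Jambulapati, Jin, Sidford and Tian [JJST22, Theorem 1, stated formally as Theorem 7]. That theorem maintains a fractional matching with the same guarantee, in time $O(m\varepsilon^{-3}\log^5n)$ for $\varepsilon=\Omega(m^{-3})$. Since $m\le n^2$, Theorem 1 also contains their randomized $\widetilde O(n^2\varepsilon^{-3})$ bound (their Theorem 8).

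### Previous work

- Bernstein, Probst Gutenberg and Saranurak [BGS20] obtained the first near-linear bound, $O(m\varepsilon^{-4}\log^3n)$. Their method, *congestion balancing*, repeatedly calls an approximate flow algorithm and doubles capacities across the cuts it returns.
- [JJST22] reached $\varepsilon^{-3}$ by a reduction to entropy-regularized matching problems. They solve these to high accuracy by an extragradient method, with an inner alternating-minimization loop and a stability analysis of the iterates. They also obtain a randomized $m^{1+o(1)}\varepsilon^{-2}$ bound from an almost-linear-time convex flow solver.
- Bhattacharya, Kiss and Saranurak [BKS23] gave a second route to a deterministic $\widetilde O(m\varepsilon^{-3})$ bound, valid for all packing linear programs. They make dynamic the greedy multiplicative-weights solver of Young and Quanrud for mixed packing–covering programs, and then pass to the dual. This is the simplest earlier proof of such a bound that we know, and the closest to ours.
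- Chen, Sidford and Tu [CST25] generalized the reduction of [JJST22], and Chen [Che26] uses their framework for general graphs. Each rebuild in this framework still needs a solver for an entropy-regularized problem.

### What is new

Our contribution is a direct algorithm and a short analysis of it. In contrast to [BGS20], [JJST22] and [CST25], the algorithm never solves a flow problem or a regularized problem. In contrast to [BKS23], there is no general linear-programming solver to implement dynamically and no passage to a dual. The state is the matching itself and a few counters, and a step is two scans of the edge list.

The proof in Sections 2 and 3 cites no result, not even LP duality or König's theorem. It bypasses the box-simplex solver of [JJST22]; we do not reprove that solver or its application to Sinkhorn distances.

Section 4 is a supplement and is not needed for Theorem 1. It shows that the same potential also gives the remaining matching bound of [JJST22], namely $m^{1+o(1)}\varepsilon^{-2}$, from ordinary maximum flow.

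### Sources of the ideas

The outer loop, which lowers an estimate of $\mu$ in phases, follows [BGS20]. The principle that multiplicative-weights arguments survive monotone updates is from [BKS23]. Raising the weights of edges missed by a candidate vertex cover appears in [BGS20] and in Assadi's streaming algorithm [Ass24]. Without its decreasing case, our update is the standard greedy rule for a constant-factor fractional matching (see, e.g., [FGK17]).

Up to an additive constant, our potential is the unnormalized relative entropy familiar from online learning [KW97]. Keeping weights above a floor so that a multiplicative process can resume from any state is used in [HW98, AK08].

## 2. The algorithm

Set
$$q=\lceil 6/\varepsilon\rceil,\qquad \delta=1/q,\qquad \gamma=\delta^2/m,\qquad T=q^2\lceil\log_2(2/\gamma)\rceil .$$
Then $\delta\le\varepsilon/6$ and $\delta^2T\ge 1+\ln(1/\gamma)$.

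Each current edge $e$ has a weight $x_e$, which is always a positive multiple of $\gamma$. A deleted edge disappears together with its weight. Apart from this, weights change only through the following operation.

> **Step.** Let $C=\{v: x(v)\ge1\}$ be the set of *full* vertices, and let $k_e\in\{0,1,2\}$ be the number of endpoints of $e$ in $C$. Simultaneously for all edges, replace $x_e$ by
> $$\big(1+\delta(1-k_e)\big)\,x_e,\quad\text{rounded up to a multiple of }\gamma .$$

The algorithm also keeps an integer $U$, which will be an upper bound on $\mu$.

```
x_e ← γ for every edge e;   U ← n
while U ≥ 1:                                  (one phase)
    repeat T times:
        while |x| ≥ (1 − 4δ)U:
            the current answer is x/(1 + 2δ);
            wait for the next deletion and remove that edge
        perform a Step
    U ← ⌊(1 − δ)U⌋
the answer is the empty matching
```

Thus the algorithm accepts a deletion only when $|x|\ge(1-4\delta)U$, and performs a step only when $|x|<(1-4\delta)U$.

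## 3. Proof of Theorem 1

**Lemma 2.** At all times, $x(v)\le1+2\delta$ for every vertex $v$.

*Proof.* Initially $x(v)\le m\gamma=\delta^2$, and deletions only decrease $x(v)$. Consider a step. If $v\in C$, each weight at $v$ is multiplied by at most $1$. Rounding cannot take it above its old value, which was a multiple of $\gamma$, so $x(v)$ does not increase. If $v\notin C$, then afterwards $x(v)\le(1+\delta)+m\gamma\le1+2\delta$. ∎

**Lemma 3.** If $\mu\le U$ at the start of a phase, then $\mu\le(1-\delta)U$ after the $T$-th step of that phase.

*Proof.* Let $M$ be a maximum matching of the graph at the time of the $T$-th step, and suppose that $|M|>(1-\delta)U$. Edges are only deleted, so $M$ is present throughout the phase, and $|M|\le U$. Define
$$\Phi=|x|-\sum_{e\in M}\ln x_e .$$
Since $a\ge\ln a$ for all $a>0$, we always have $\Phi\ge0$. Just before the first step of the phase, $|x|<U$ and every weight is at least $\gamma$, so
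$$\Phi<U+U\ln(1/\gamma)\le\delta^2TU .$$
A deletion during the phase removes an edge outside $M$, and therefore decreases $\Phi$.

Now consider a step that takes $x$ to $x'$. We have $\sum_e k_ex_e=\sum_{v\in C}x(v)\ge|C|$, and rounding adds at most $m\gamma=\delta^2$ in total. Hence
$$|x'|-|x|\;\le\;\delta\sum_e(1-k_e)x_e+\delta^2\;\le\;\delta\big(|x|-|C|\big)+\delta^2. \tag{1}$$
Since $M$ is a matching, $\sum_{e\in M}k_e\le|C|$. Rounding is upward, and $\ln(1+t)\ge t-t^2$ for $|t|\le\frac12$. Hence
$$\sum_{e\in M}\ln\frac{x'_e}{x_e}\;\ge\;\sum_{e\in M}\big(\delta(1-k_e)-\delta^2\big)\;\ge\;\delta\big(|M|-|C|\big)-\delta^2|M|. \tag{2}$$
When we subtract (2) from (1), the term $|C|$ cancels:
$$\Phi'-\Phi\;\le\;\delta\big(|x|-|M|\big)+\delta^2\big(|M|+1\big).$$

A step is performed only when $|x|<(1-4\delta)U$, so $|x|-|M|<-3\delta U$. Also $|M|+1\le2U$. Each step therefore decreases $\Phi$ by more than $\delta^2U$. After $T$ steps we get $\Phi<0$, a contradiction. ∎

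The matching $M$ appears only in the analysis. The lemma holds for every deletion sequence, so it does not matter whether the sequence is chosen adaptively.

**Correctness.** Initially $\mu\le n=U$. Since $\mu$ is an integer and never increases, Lemma 3 shows by induction that $\mu\le U$ at all times.

Whenever the algorithm waits for a deletion, its answer $x/(1+2\delta)$ is a fractional matching by Lemma 2. The size of this answer is at least
$$\frac{1-4\delta}{1+2\delta}\,U\;\ge\;(1-6\delta)\mu\;\ge\;(1-\varepsilon)\mu .$$
If $U$ reaches $0$, then $\mu=0$ and the empty matching is optimal.

**Running time.** After $j$ phases, $U\le(1-\delta)^jn$. So there are at most $1+q\ln n$ phases, and the total number of steps is at most
$$(1+q\ln n)\,T=O\big(\varepsilon^{-3}\log n\,\log(n/\varepsilon)\big).$$
A step takes $O(m)$ operations: one scan computes the values $x(v)$, and a second updates the weights and $|x|$. A deletion removes one edge and subtracts its weight from $|x|$. This takes $O(1)$ operations, or $O(\log n)$ if the edge must first be looked up from its endpoints.

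**Arithmetic.** Store the integers $w_e=x_e/\gamma$, which lie in $[1,2mq^2]$ by Lemma 2. A step is exactly
$$w_e\leftarrow\big\lceil (q+1-k_e)\,w_e/q\big\rceil ,$$
and every test compares integers of $O(\log(n/\varepsilon))$ bits. The answer on edge $e$ is $w_e/\big(mq(q+2)\big)$, so it is stored explicitly, over a fixed denominator. This proves Theorem 1. ∎

## 4. Supplement: the $m^{1+o(1)}\varepsilon^{-2}$ bound

Theorem 9 of [JJST22] uses an almost-linear-time solver for entropy-regularized flows as a black box. We recover its bound with maximum flow as the black box instead.

The step below is the capacity doubling of [BGS20]. For that method combined with almost-linear-time maximum flow, [CST25] records the bound $m^{1+o(1)}\varepsilon^{-3}$. The potential of Lemma 3 saves a factor of $1/\varepsilon$.

**Theorem 4.** A fractional matching of size at least $(1-\varepsilon)\mu$ can be maintained deterministically under deletions using $O(\varepsilon^{-2}\log^2n)$ maximum-flow computations and $O(m\varepsilon^{-2}\log^2 n)$ further operations. Each flow network has $O(m)$ arcs and integer capacities at most $2m$.

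An exact maximum flow in a directed graph with $m$ arcs and polynomially bounded integer capacities can be computed deterministically in time $m^{1+o(1)}$ [BCK+23]. Theorem 4 therefore gives deterministic total time $m^{1+o(1)}\varepsilon^{-2}$ for $\varepsilon\ge m^{-O(1)}$.

*Proof.* Use the loop of Section 2 with $T=1+q\lceil\log_2(2m)\rceil$. Start from $x=0$, and answer with $x$ itself. At the start of each phase, give every edge the capacity $\kappa_e=1/m$. Replace the step by the following, where $L,R$ are the two sides of $G$.

> **Flow step.** Join a source to each vertex of $L$, and each vertex of $R$ to a sink, by arcs of capacity $1$. Direct each edge $e$ from $L$ to $R$ with capacity $\kappa_e$. Let $x$ be the restriction of a maximum flow to the edges of $G$, and let $S$ be the source side of a minimum cut. Put $C=(L\setminus S)\cup(R\cap S)$, and let $F$ be the set of edges with no endpoint in $C$. Double $\kappa_e$ for every $e\in F$.

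The new $x$ is a fractional matching with $x\le\kappa$. By the max-flow min-cut theorem, before the doubling we have
$$|x|=|C|+\sum_{e\in F}\kappa_e,\qquad\text{and}\qquad \kappa_e=x_e\le1\ \text{ for } e\in F .$$
So all capacities remain multiples of $1/m$ and at most $2$, and scaling by $m$ gives networks of the stated form. The set $S$ is found by one search of the residual network.

It remains to prove Lemma 3 for this step, since correctness and the count of phases then follow as in Section 3. Suppose that a matching $M$ with $(1-\delta)U<|M|\le U$ survives the phase, and put
$$\Psi=|\kappa|-\sum_{e\in M}\log_2\kappa_e .$$
Since $a\ge\log_2a$ for all $a>0$, we have $\Psi\ge0$. Before the first step, $\Psi\le1+U\log_2m\le U\log_2(2m)$.

At least $|M|-|C|$ edges of $M$ lie in $F$. So a step changes $\Psi$ by at most
$$\sum_{e\in F}\kappa_e-\big(|M|-|C|\big)=|x|-|M| ,$$
where $x$ is the new flow. Each later deletion lowers $|x|$ by $x_e$ and lowers $\Psi$ by $\kappa_e\ge x_e$.

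Hence, from just before one step to just before the next, $\Psi$ changes by at most $|x|-|M|$, with $x$ taken at the later moment. At that moment $|x|<(1-4\delta)U$, so the change is less than $-3\delta U$. The phase contains $T-1\ge q\log_2(2m)$ such intervals, which forces $\Psi<0$, a contradiction. ∎
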